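\documentclass[oneside,10pt]{amsart}
\usepackage[a4paper,width=160mm,top=27mm,bottom=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ld}{\lambda}
\newcommand{\vare}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\wm}{\widehat{m}}
\newcommand{\wg}{\widehat{\gamma}}
\numberwithin{equation}{section}

\begin{document}

\title[Ground states for combined powers on $\R^d\times\T$]{An elementary approach to ground states of the nonlinear Schr\"odinger equation with combined powers on $\R^d\times\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Forcella, Luo and Zhao on the existence of ground states for the NLS with two intercritical powers on $\R^d\times\T$, for all dimensions, exponents, masses and frequencies that it covers. The proof uses no mountain pass, deformation argument, elliptic regularity or Liouville theorem. Its new step is to cut a slab out of a minimizer and dilate what remains, which gives an explicit positive lower bound for the frequency. We also prove three of the four assertions of their periodic dependence theorem without passing to any limiting problem. The fourth concerns small frequencies when the lower power is defocusing. We show that it is false if the two exponents differ by at least one, and true if they are sufficiently close.
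\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
We study the standing waves of the nonlinear Schr\"odinger equation (NLS)
\[
(i\pt_t+\Delta_{x,y})u=\mu|u|^pu-|u|^qu,
\]
that is, the weak $H^1$-solutions of
\begin{equation}\label{nls}
-\Delta_{x,y}u+\omega u=-\mu|u|^pu+|u|^qu
\end{equation}
on the waveguide $\R^d_x\times\T_y$, where $\T=\R/2\pi\Z$. Throughout,
\[
d\geq1,\qquad \mu\in\{-1,1\},\qquad \frac4d<p<q<\frac4{d-1},
\]
and the last bound is read as $q<\infty$ when $d=1$.

Ground states on product spaces, and the question of whether they depend on the compact variable, were studied by Terracini, Tzvetkov and Visciglia \cite{TTV} for a mass-subcritical power. In the present range the energy is unbounded below at fixed mass. For a single power, Luo \cite{Luo1,Luo2} obtained ground states by minimizing on the set where the \emph{semivirial}, the virial functional of the $x$-variables, vanishes. Forcella, Luo and Zhao \cite{FLZ} carried this construction over to \eqref{nls}.

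Two points account for most of the length of the existence proofs in \cite{Luo1,FLZ}. First, a constrained minimizer must be shown to solve \eqref{nls}. This is done there through a mountain pass characterization, followed by a deformation or a Palais--Smale argument. Second, when the mass is prescribed, one must exclude both a loss of mass and the frequency $\omega=0$. The Pohozaev identity does this on $\R^d$, but on the waveguide it only controls $\|\pt_yu\|_2^2+\omega\|u\|_2^2$. For this reason \cite{Luo1,FLZ}, as well as the recent mass-critical study \cite{Luo3}, rely on elliptic regularity and the Liouville theorems of Gidas--Spruck \cite{GS} or Li--Zhang \cite{LZ}. Our purpose is to settle both points, and the periodic dependence, by elementary comparison arguments.

\subsection{Main results}
For $u\in H^1:=H^1(\R^d\times\T;\mathbb C)$ we put
\[
A(u)=\|\nabla_xu\|_2^2,\quad B(u)=\|\pt_yu\|_2^2,\quad M(u)=\|u\|_2^2,\quad N_r(u)=\frac{\|u\|_{r+2}^{r+2}}{r+2}.
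\]
Let $a=pd/2$ and $b=qd/2$, so that $2<a<b$. The energy, the action and the semivirial are
\[
E=\tfrac12(A+B)+\mu N_p-N_q,\qquad S_\omega=E+\tfrac\omega2M,\qquad Q=A+\mu aN_p-bN_q,
\]
and the two ground state levels are
\[
m_c=\inf\{E(u):M(u)=c,\ Q(u)=0\},\qquad
\gamma_\omega=\inf\{S_\omega(u):u\neq0,\ Q(u)=0\}.
\]
We also need the numbers
\[
\sigma=\frac4q+1-d\in(0,1),\qquad \kappa=\frac{\sigma}{2-\sigma}>0.
\]
The first result is \cite[Thm.~1.1]{FLZ}, supplemented by a lower bound for the frequency.

\begin{theorem}[Existence of ground states]\label{thm1}
\leavevmode
\begin{itemize}
\item[(i)] If $\mu=-1$ and $c>0$, then $m_c$ is attained. Each minimizer solves \eqref{nls} with a frequency $\omega\geq2\kappa m_c/c>0$.
\item[(ii)] If $\mu=1$ and $\omega>0$, then $\gamma_\omega$ is attained. Each minimizer solves \eqref{nls} with this $\omega$.
\end{itemize}
\end{theorem}

Let $\wm_c$ and $\wg_\omega$ be the analogous levels on $H^1(\R^d)$. Restricting the infima $m_c$ and $\gamma_\omega$ to $y$-independent functions gives $2\pi\wm_{c/(2\pi)}$ and $2\pi\wg_\omega$, so that
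\begin{equation}\label{trivial}
m_c\leq2\pi\wm_{c/(2\pi)},\qquad\gamma_\omega\leq2\pi\wg_\omega.
\end{equation}

\begin{theorem}[Periodic dependence]\label{thm2}
\leavevmode
\begin{itemize}
\item[(i)] For $\mu=-1$ there are $0<c_*\leq c^*<\infty$ with the following properties. If $0<c<c_*$, then $m_c<2\pi\wm_{c/(2\pi)}$ and all minimizers of $m_c$ depend on $y$. If $c>c^*$, then $m_c=2\pi\wm_{c/(2\pi)}$ and no minimizer depends on $y$.
\item[(ii)] For $\mu=1$ there is $\omega^*\in(0,\infty)$ such that, if $\omega>\omega^*$, then $\gamma_\omega<2\pi\wg_\omega$ and all minimizers of $\gamma_\omega$ depend on $y$.
\end{itemize}
\end{theorem}

These are three of the four assertions of \cite[Thm.~1.2]{FLZ}. The fourth says that for $\mu=1$ and small $\omega$ one has $\gamma_\omega=2\pi\wg_\omega$, with $y$-independent minimizers. It does not hold in the stated generality, because the answer depends on the exponents.

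\begin{theorem}[Small frequencies]\label{thm3}
Let $\mu=1$.
\begin{itemize}
\item[(i)] If $q-p\geq1$, then for \emph{every} $\omega>0$ we have $\gamma_\omega<2\pi\wg_\omega$, and all minimizers of $\gamma_\omega$ depend on $y$.
\item[(ii)] There is $\vare_0=\vare_0(d,p)>0$ such that, if $0<\omega\leq q-p<\vare_0$, then $\gamma_\omega=2\pi\wg_\omega$ and no minimizer of $\gamma_\omega$ depends on $y$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (i) applies, for example, to $(d,p,q)=(1,5,6)$ and $(2,\frac52,\frac72)$. The disagreement with \cite{FLZ} can be traced to a scaling exponent. With $\ld=\omega^{-1}$, the substitution $u=\omega^{1/q}v(\sqrt\omega\,x,y)$ turns \eqref{nls} into
\[
-\Delta_xv-\ld\pt_y^2v+v=-\mu\ld^{1-\frac pq}|v|^pv+|v|^qv,
\]
whereas the rescaled functionals of \cite{FLZ} carry the factor $\ld^{\frac pq-1}$. Thus the lower power does not disappear as $\omega\to0$. None of our proofs uses these rescaled problems.
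\end{remark}

Let us describe the method and its sources. We minimize under the relaxed condition $M\leq c$, as Bieganowski and Mederski \cite{BM} did on $\R^d$, and obtain compactness from the decay of symmetric decreasing functions, as in \cite{BL}. The equation is derived by composing the energy with a projection onto $\{Q=0\}$. This device is taken from Jeanjean and Lu \cite{JL}, who follow Szulkin and Weth \cite{SW}; a different projection is used on the waveguide in \cite{Luo3}. The step that replaces the Liouville theorem is Lemma \ref{lem-cut}, which says that $c^\kappa m_c$ is nonincreasing. We know of no earlier occurrence of it. It gives at once the full mass of the minimizer, the positivity of $\omega$ and the decay of $m_c$ needed for Theorem \ref{thm2}.

For Theorem \ref{thm2} we use the Poincar\'e inequality in one regime and a concentrated test function in the other. Both ideas are familiar from the Neumann problem \cite{LNT}. The first also appears in \cite{TTV,FLZ}, after a convergence analysis of rescaled minimizers that we do not need. Theorem \ref{thm3}~(i) combines the usual test of the second variation on the first transverse mode (see e.g.\ \cite{FS}) with the use of powers of the solution as test functions (see e.g.\ \cite{Farina}).

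Sections \ref{sec2}, \ref{sec3} and \ref{sec4} prove Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}, in this order. The blow-up and scattering theorems of \cite{FLZ} are not treated here.

\subsection{Notations and preliminaries}
We regard $H^1$ as a real Hilbert space, and $\|\cdot\|_r$ is the norm of $L^r(\R^d\times\T)$. The scaling $u^t(x,y)=t^{d/2}u(tx,y)$ preserves $M$ and $B$, and multiplies $A$ by $t^2$ and $N_r$ by $t^{rd/2}$. For either sign of $\mu$, the functional
\begin{equation}\label{I}
I:=E-\frac1aQ=\Big(\frac12-\frac1a\Big)A+\frac12B+\frac{q-p}{p}N_q
\end{equation}
has positive coefficients, and it equals $E$ on $\{Q=0\}$. We use the following textbook facts.

\smallskip
\emph{Sobolev inequalities.} For $0\leq r<4/(d-1)$ the embedding $H^1\subset L^{r+2}(\R^d\times\T)$ is continuous and locally compact. In particular $N_p$ and $N_q$ are $C^1$ on $H^1$. If $u$ is independent of $y$, the Gagliardo--Nirenberg inequality on $\R^d$ gives
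\begin{equation}\label{GN}
N_r(u)\lesssim A(u)^{\frac{rd}4}M(u)^{1+\frac r2-\frac{rd}4}.
\end{equation}

\emph{Rearrangement} (see \cite{Baernstein,LL}). On $\R^d$ and on $\T$, the symmetric decreasing rearrangement $g^*$ of $|g|$ satisfies
\[
\|g^*\|_{L^r}=\|g\|_{L^r},\qquad\|\nabla g^*\|_{L^2}\leq\|\nabla g\|_{L^2},\qquad\|g^*-h^*\|_{L^2}\leq\|g-h\|_{L^2}.
\]
We may rearrange $u\in H^1$ in $x$ for each fixed $y$, or in $y$ for each fixed $x$. Either operation preserves $M,N_p,N_q$ and increases neither $A$ nor $B$: for the derivative in the fixed variable, apply the third property to difference quotients. Hence neither operation increases $I$ or $Q$.

\section{Existence of ground states: Proof of Theorem \ref{thm1}}\label{sec2}

\subsection{Projection onto the constraint}

\begin{lemma}\label{lem-proj}
For $u\neq0$ there is a unique $t(u)>0$ with $Q(u^{t(u)})=0$, and $\Phi(u):=E(u^{t(u)})$ is $C^1$ on $H^1\setminus\{0\}$. Moreover:
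\begin{itemize}
\item[(i)] if $Q(u)<0$, then $t(u)<1$ and $\Phi(u)<I(u)$;
\item[(ii)] if $Q(u)=0$, then $\Phi(u)=E(u)=I(u)$ and $\Phi'(u)=E'(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
The functions
\begin{align*}
e(t,u)&:=E(u^t)=\tfrac12t^2A(u)+\tfrac12B(u)+\mu t^aN_p(u)-t^bN_q(u),\\
g(t,u)&:=t^{-a}Q(u^t)=t^{2-a}A(u)+\mu aN_p(u)-bt^{b-a}N_q(u)
\end{align*}
are $C^1$ in $(t,u)$, and $\pt_te=t^{a-1}g$. For $u\neq0$ we have $\pt_tg<0$, and $g$ runs from $+\infty$ to $-\infty$ as $t$ runs through $(0,\infty)$. So $g(\cdot,u)$ has a unique zero $t(u)$, which is $C^1$ in $u$ by the implicit function theorem and is less than $1$ if $Q(u)<0$. Since $\Phi(u)=I(u^{t(u)})$ and $I(u^t)$ is strictly increasing in $t$, we get (i). If $Q(u)=0$, then $t(u)=1$ and $\pt_te(1,u)=0$, so the chain rule applied to $\Phi(u)=e(t(u),u)$ gives (ii).
\end{proof}

\subsection{A relaxed problem}
To treat both parts of the theorem together, let
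\[
\ell:=\inf\{S_\nu(u):0<M(u)\leq c,\ Q(u)=0\},
\]
where either $\nu=0$ and $0<c<\infty$, or $\nu>0$ and $c=\infty$. In the first case we write $\ell=\ell_c$. In the second, $\ell=\gamma_\nu$. By Lemma \ref{lem-proj}, every $v$ with $0<M(v)\leq c$ satisfies
\begin{align}
\ell&\leq\Phi(v)+\tfrac\nu2M(v),\label{compPhi}\\
\ell&\leq I(v)+\tfrac\nu2M(v)\qquad\text{if }Q(v)\leq0.\label{compI}
\end{align}
Equality in \eqref{compI} forces $Q(v)=0$, and then $v$ is a minimizer.

\begin{lemma}\label{lem-att}
The infimum $\ell$ is positive and is attained by a nonnegative function. The same is true if the infimum is restricted to $y$-independent functions.
\end{lemma}

\begin{proof}
Rearranging a minimizing sequence in $x$, we obtain functions $u_n\geq0$, radially nonincreasing in $x$, with
\[
0<M(u_n)\leq c,\qquad Q(u_n)\leq0,\qquad I(u_n)+\tfrac\nu2M(u_n)\to\ell.
\]
By \eqref{I} they are bounded in $H^1$, so we may assume $u_n\rightharpoonup u\geq0$. Monotonicity in $|x|$ and the embedding $H^1(\T)\subset L^\infty(\T)$ give
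\[
|x|^du_n(x,y)^2\lesssim\int_{\R^d}u_n(z,y)^2\,dz\lesssim M(u_n)+B(u_n)\lesssim1
\]
almost everywhere. Hence $\int_{|x|>R}u_n^{r+2}\lesssim R^{-rd/2}$ for $r\in\{p,q\}$, and local compactness shows that $u_n\to u$ in $L^{p+2}\cap L^{q+2}$.

With $t_n=A(u_n)^{-1/2}$, the functions $u_n^{t_n}$ are also bounded in $H^1$. Thus $N_r(u_n^{t_n})\lesssim1$, that is, $N_r(u_n)\lesssim A(u_n)^{rd/4}$. From $Q(u_n)\leq0$ we deduce
\[
A(u_n)\leq aN_p(u_n)+bN_q(u_n)\lesssim A(u_n)^{a/2}+A(u_n)^{b/2}.
\]
As $a,b>2$, this bounds $A(u_n)$ away from zero, and with it the middle term. Therefore $u\neq0$. By weak lower semicontinuity, $M(u)\leq c$, $Q(u)\leq0$ and $0<I(u)+\frac\nu2M(u)\leq\ell$. So equality holds in \eqref{compI}, and $u$ is a minimizer. All the operations used preserve independence of $y$, which proves the last statement.
\end{proof}

\subsection{Monotonicity with respect to the mass}
On $\R^{d+1}$ one can lower the energy, at the price of a larger mass, by dilating in all variables. On the waveguide the dilated function no longer fits into one period, and a slab has to be discarded. The next proof shows that discarding the slab where the function is smallest preserves the condition $Q\leq0$.

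\begin{lemma}[Cutting and dilating]\label{lem-cut}
Let $\mu=-1$. Then $c\mapsto c^\kappa\ell_c$ is nonincreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Take a minimizer of $\ell_c$ and rearrange it in $y$. By \eqref{compI} the result $u\geq0$ is again a minimizer. It is even in $y\in[-\pi,\pi]$ and nonincreasing in $|y|$. Fix $\ld\in(0,1)$ and write
\[
0=Q(u)=Q_{\rm in}+Q_{\rm out},
\]
where the two terms collect the integrals over $\{|y|<\ld\pi\}$ and over $\{\ld\pi<|y|<\pi\}$. We stretch each of these two pieces to a full period:
\[
v(x,y)=\ld^{2/q}u(\ld x,\ld y),\qquad w(x,y)=u\big(x,\ld\pi+(1-\ld)|y|\big),\qquad|y|\leq\pi.
\]
Both functions lie in $H^1(\R^d\times(-\pi,\pi))$ and are even in $y$, so they belong to $H^1(\R^d\times\T)$.

We claim that $Q_{\rm out}\geq0$. Since $\ld\pi+(1-\ld)|y|\geq|y|$, we have $0\leq w\leq u$, and in particular $M(w)\leq c$. A change of variables gives $B(w)\leq(1-\ld)B(u)$ and $Q(w)=Q_{\rm out}/(1-\ld)$. The functional
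\[
K:=E-\tfrac12Q=\tfrac12B+\big(\tfrac a2-1\big)N_p+\big(\tfrac b2-1\big)N_q
\]
has positive coefficients and does not involve $A$, so $K(w)\leq K(u)=\ell_c$. If $Q_{\rm out}<0$, then $w\neq0$ and $t(w)<1$, and we reach the contradiction
\[
\ell_c\leq\Phi(w)=K(w^{t(w)})<K(w)\leq\ell_c.
\]
This proves the claim, and hence $Q_{\rm in}\leq0$.

The quantities $A(v),B(v),N_q(v)$ are $\ld^\sigma$ times the corresponding integrals of $u$ over $\{|y|<\ld\pi\}$. For $M(v)$ the factor is $\ld^{\sigma-2}$, and for $N_p(v)$ it is $\ld^{\sigma-2(1-p/q)}\geq\ld^\sigma$. Also $v\neq0$, because $u$ is nonincreasing in $|y|$. Recalling that $\mu=-1$, we obtain
\[
Q(v)\leq\ld^\sigma Q_{\rm in}\leq0,\qquad0<M(v)\leq\ld^{\sigma-2}c,\qquad I(v)\leq\ld^\sigma\ell_c.
\]
With $c'=\ld^{\sigma-2}c$, inequality \eqref{compI} now gives $\ell_{c'}\leq\ld^\sigma\ell_c=(c/c')^\kappa\ell_c$. Every $c'>c$ arises from some $\ld\in(0,1)$.
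\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
\begin{proof}[Proof of (i)]
By Lemmas \ref{lem-att} and \ref{lem-cut}, $\ell_c$ is attained, positive and strictly decreasing in $c$. A minimizer $u$ of $\ell_c$ satisfies $\ell_{M(u)}\leq E(u)=\ell_c$, so $M(u)=c$. Thus $m_c=\ell_c$, and the two problems have the same minimizers.

By \eqref{compPhi}, any such $u$ minimizes $\Phi$ on the sphere $\{M=c\}$. Since $\Phi'(u)=E'(u)$, the Lagrange multiplier rule gives $E'(u)+\frac\omega2M'(u)=0$ for some $\omega\in\R$, which is \eqref{nls}. For $0<\theta\leq1$, Lemma \ref{lem-cut} yields
\[
\Phi(\theta u)\geq\ell_{\theta^2c}\geq\theta^{-2\kappa}m_c,
\]
with equality at $\theta=1$. Comparing the derivatives at $\theta=1$, we find $-\omega c=\Phi'(u)u\leq-2\kappa m_c$.
\end{proof}

\begin{proof}[Proof of (ii)]
Lemma \ref{lem-att} with $\nu=\omega$ shows that $\gamma_\omega$ is attained. By \eqref{compPhi}, any minimizer $u$ also minimizes $\Phi+\frac\omega2M$ on the open set $H^1\setminus\{0\}$. Hence $S_\omega'(u)=\Phi'(u)+\frac\omega2M'(u)=0$.
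\end{proof}

\section{Periodic dependence: Proof of Theorem \ref{thm2}}\label{sec3}
If an inequality in \eqref{trivial} is strict, then every minimizer depends on $y$. If no minimizer depends on $y$, then equality holds, since minimizers exist. In each case of Theorems \ref{thm2} and \ref{thm3} it is therefore enough to prove the strict inequality or the $y$-independence, respectively.

\subsection{Rigidity of small solutions}

\begin{lemma}\label{lem-rigid}
For $s>\frac{d+1}2$ there is $\delta=\delta(d,s)>0$ with the following property. Suppose that $r,L>0$ satisfy
\begin{equation}\label{growth}
\max\big\{\tau^q-\mu\tau^p,\ (q+1)\tau^q-\mu(p+1)\tau^p\big\}\leq\tfrac12+L\tau^r\qquad\text{for all }\tau\geq0.
\end{equation}
If $u\in H^1$ solves \eqref{nls} with $\omega\geq0$ and $L\|u\|_{rs}^r\leq\delta$, then $\pt_yu=0$.
\end{lemma}

\begin{proof}
Let $\tilde u$ be any translate of $u$ in $y$, and let $w=\tilde u-u$. Since $w$ has mean zero in $y$, we have $\|w\|_2\leq\|\pt_yw\|_2$. As $\frac2{s-1}<\frac4{d-1}$, the Sobolev inequality then gives $\|w\|_{2s/(s-1)}^2\leq C\|\nabla_{x,y}w\|_2^2$ with $C=C(d,s)$.

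The map $z\mapsto|z|^qz-\mu|z|^pz$ on $\mathbb C=\R^2$ has a symmetric Jacobian, whose eigenvalues are the two expressions on the left of \eqref{growth} at $\tau=|z|$. Subtract the equations for $\tilde u$ and $u$ and test with $w$. The mean value theorem and H\"older's inequality give
\[
\|\nabla_{x,y}w\|_2^2\leq\int\Big(\frac12+L|u|^r+L|\tilde u|^r\Big)|w|^2\,dxdy\leq\Big(\frac12+2C\delta\Big)\|\nabla_{x,y}w\|_2^2.
\]
With $\delta=1/(8C)$ we conclude that $w=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
\begin{proof}[Large mass]
Let $\mu=-1$, $r=q$ and $s=1+\frac2q>\frac{d+1}2$. By Young's inequality, \eqref{growth} holds with some $L=L(p,q)$. For $c\geq1$, \eqref{I} and Lemma \ref{lem-cut} show that every minimizer $u$ of $m_c$ satisfies
\[
\|u\|_{q+2}^{q+2}\lesssim I(u)=m_c\leq c^{-\kappa}m_1.
\]
By Theorem \ref{thm1} and Lemma \ref{lem-rigid}, $\pt_yu=0$ once $c$ is large.
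\end{proof}

\begin{proof}[Small mass and large frequency]
Fix a nonzero $\phi\in C_c^\infty(\R^d\times(-\pi,\pi))$ with $A(\phi)+aN_p(\phi)\leq bN_q(\phi)$. A large multiple of any nonzero test function will do. For $\ld\geq1$, the function $\phi_\ld=\ld^{2/q}\phi(\ld x,\ld y)$ is supported in the same strip, and for either sign of $\mu$
\[
Q(\phi_\ld)\leq0,\qquad I(\phi_\ld)=\ld^\sigma I(\phi),\qquad M(\phi_\ld)=\ld^{\sigma-2}M(\phi).
\]
Put $c=\ld^{\sigma-2}M(\phi)$ if $\mu=-1$, and $\omega=\ld^2$ if $\mu=1$. By \eqref{compI}, the level $m_c$, respectively $\gamma_\omega$, is $O(\ld^\sigma)$.

Suppose that the corresponding inequality in \eqref{trivial} is an equality. Then by \eqref{I} there is a $y$-independent $u\neq0$ with
\[
Q(u)=0,\qquad A(u)\lesssim\ld^\sigma,\qquad M(u)\lesssim\ld^{\sigma-2}.
\]
Insert \eqref{GN} into $A(u)\leq aN_p(u)+bN_q(u)$ and divide by $A(u)$. The resulting powers of $A(u)$ and $M(u)$ are positive, so
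\[
1\lesssim\sum_{r\in\{p,q\}}A(u)^{\frac{rd}4-1}M(u)^{1+\frac r2-\frac{rd}4}\lesssim\sum_{r\in\{p,q\}}\ld^{\frac{2r}q-2-\frac r2}\leq2\ld^{-p/2},
\]
with constants independent of $\ld$. This is impossible for large $\ld$. Hence the inequality is strict for all small $c$, respectively all large $\omega$. Finally, $c_*\leq c^*$ because the two conclusions in (i) exclude each other.
\end{proof}

\section{Small frequencies: Proof of Theorem \ref{thm3}}\label{sec4}
In this section $\mu=1$.

\subsection{Proof of Theorem \ref{thm3} (i)}
\begin{proof}
The assumption $q-p\geq1$ forces $d\leq2$. Suppose that $\gamma_\omega=2\pi\wg_\omega$ for some $\omega>0$. By the last statement of Lemma \ref{lem-att}, $\gamma_\omega$ then has a minimizer $U=U(x)\geq0$. By Theorem \ref{thm1},
\begin{equation}\label{eqU}
-\Delta_xU+\omega U+U^{p+1}=U^{q+1}\qquad\text{on }\R^d.
\end{equation}
Since $d\leq2$, both powers of $U$ lie in $L^2(\R^d)$, so $U\in H^2(\R^d)\subset L^\infty(\R^d)$. Thus $U^k\in H^1(\R^d)$ for all $k\geq1$. We take $k=1+\frac p2$ and set
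\[
u_\theta=U+\theta\,U^k\cos y,\qquad G=\int_{\R^d}U^p|\nabla_xU|^2\,dx,\qquad n(\alpha)=\int_{\R^d}U^{p+2+\alpha}\,dx\quad(\alpha\geq0).
\]

\emph{Step 1: The second variation is nonnegative.} The values of $A,B,M,N_p,N_q$ at $u_\theta$ are $C^2$ in $\theta$. Their derivatives vanish at $\theta=0$, because $U$ is independent of $y$ and $\cos y$ has mean zero. In the notation of the proof of Lemma \ref{lem-proj}, this gives $g(1,u_\theta)=O(\theta^2)$, and so $t(u_\theta)=1+O(\theta^2)$ since $\pt_tg(1,U)<0$. As $\pt_te$ is continuous and vanishes at $(1,U)$,
\[
\Phi(u_\theta)-E(u_\theta)=\int_1^{t(u_\theta)}\pt_te(t,u_\theta)\,dt=o(\theta^2).
\]
By \eqref{compPhi} we get $S_\omega(u_\theta)\geq S_\omega(U)+o(\theta^2)$, and therefore
\begin{equation}\label{second}
0\leq\frac1\pi\frac{d^2}{d\theta^2}S_\omega(u_\theta)\Big|_{\theta=0}=k^2G+(1+\omega)n(0)+(p+1)n(p)-(q+1)n(q).
\end{equation}

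\emph{Step 2: The equation contradicts \eqref{second}.} Testing \eqref{eqU} with $U^{p+1}$ gives
\[
(p+1)G+\omega n(0)+n(p)=n(q).
\]
Multiplying by $p+1$ and using $k\leq p+1$, we obtain $k^2G+\omega n(0)+(p+1)n(p)\leq(p+1)n(q)$. So \eqref{second} implies
\[
n(0)\geq(q-p)\,n(q)\geq n(q).
\]
The function $n$ is convex and $0<q-p<q$, hence $n(q-p)\leq n(0)$. But testing \eqref{eqU} with $U$ gives
\[
n(q-p)-n(0)=\int_{\R^d}\big(|\nabla_xU|^2+\omega U^2\big)\,dx>0,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm3} (ii)}
\begin{proof}
Fix $s$ with $\frac{d+1}2<s<1+\frac2p$, and let $r=(p+2)/s>p$. We take $\vare=q-p\leq(r-p)/2$ small. All constants below depend only on $d$ and $p$. For $\alpha\in[p,\frac{p+r}2]$, the $\alpha$-derivatives of $\tau^\alpha$ and $(\alpha+1)\tau^\alpha$ are at most $C(1+\tau^r)$. Hence \eqref{growth} holds with $L=C\vare$ as soon as $C\vare\leq\frac12$.

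Choose $\phi\in C_c^\infty(\R^d)$, viewed as a function on $\R^d\times\T$, such that $\alpha\mapsto\alpha N_\alpha(\phi)$ has positive derivative at $\alpha=p$. This is possible because multiplying $\phi$ by $R>1$ adds $\log R$ to the logarithmic derivative. Then there is $\eta>0$ such that $bN_q(\phi)-aN_p(\phi)\geq\eta\vare A(\phi)$ for all small $\vare$. This says that $v(x)=\phi(\sqrt{\eta\vare}\,x)$ satisfies $Q(v)\leq0$. For $0<\omega\leq\vare$, \eqref{compI} and \eqref{I} give
\[
\gamma_\omega\leq I(v)+\tfrac\omega2M(v)\lesssim\vare^{1-\frac d2}.
\]
A minimizer $u$ of $\gamma_\omega$ satisfies $\vare N_q(u)\leq p\gamma_\omega$ by \eqref{I}, and $aN_p(u)\leq bN_q(u)$ because $Q(u)=0$. Therefore $\|u\|_{p+2}^{p+2}\lesssim\vare^{-d/2}$, and
\[
L\|u\|_{rs}^r=C\vare\,\|u\|_{p+2}^{(p+2)/s}\lesssim\vare^{1-\frac d{2s}}.
\]
Since $2s>d$, Theorem \ref{thm1} and Lemma \ref{lem-rigid} give $\pt_yu=0$ for all sufficiently small $\vare$.
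\end{proof}

\end{document}
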